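\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,pifont}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rr}{\mathbf{r}_\theta}
\newcommand{\step}[1]{\par\smallskip\noindent$\blacktriangleright$ \textbf{#1 :}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{Stationary Quasi-Geostrophic and rotating Shallow-Water vortices\\ of arbitrary shape}
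\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that stationary vortex patches of the quasi-geostrophic shallow-water equations can take any shape at scales much larger than the Rossby radius. For all sufficiently small Rossby radii, any bounded, connected, smooth planar domain becomes a stationary patch after an arbitrarily small displacement of its boundary and the removal of finitely many holes of arbitrarily small total area. The same holds for the full rotating shallow-water system, in a range of Rossby numbers that does not depend on the Rossby radius. Both results have counterparts for smooth solutions. The non-radial stationary patches known so far were symmetric perturbations of annuli. In our construction, the holes form a triangulated network under tension, which holds the boundary in place. The equilibrium equations are solved uniformly in the number of holes, by duality with the trace inequality for vector fields of bounded deformation.
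\end{abstract}
\tableofcontents

\section{Introduction}
We first describe the two models and what is known about their stationary solutions. We then state our results and outline the construction.

\subsection{Context and main results}
A thin layer of rotating fluid, with height $h$ and horizontal velocity $U$, obeys the Rotating Shallow-Water system (RSW)
\begin{equation}\label{RSW}
\begin{cases}
\partial_th+\dv(hU)=0,\\
\partial_tU+U\cdot\nabla U+fU^\perp+g\nabla h=0,
\end{cases}
\quad\textnormal{in }\R_+\times\R^2,\qquad (U_1,U_2)^\perp\triangleq(-U_2,U_1).
\end{equation}
Here $f>0$ is the Coriolis frequency, $g>0$ is the gravity, and $(h,U)$ tends at infinity to a state of rest $(\bar h,0)$. The potential vorticity $(f+\curl U)/h$ is transported by the flow. We write it as $(f/\bar h)(1+\kappa q)$, so that $|\kappa|$ is a Rossby number. In the limit $\kappa\to0$, and on a slow time scale, the anomaly $q$ solves the Quasi-Geostrophic Shallow-Water equations (QGSW)
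\begin{equation}\label{QGSW}
\partial_tq+\nabla^\perp\psi\cdot\nabla q=0,\qquad(\Delta-\lambda^2)\psi=q,\qquad\lambda\triangleq\frac{f}{\sqrt{g\bar h}},
\end{equation}
see \cite{V17}. The length $1/\lambda$ is the Rossby radius, and $\lambda=0$ gives the 2D Euler equations. A vortex patch is a solution of the form $q=\one_{D_t}$; we refer to \cite{MMO26} for the Cauchy problem. A bounded smooth domain $D$ is a stationary patch exactly when $\psi$ is constant on each component of $\partial D$. Discs and annuli are stationary, and the basic question is which other shapes are possible.\\

For the Euler equations there are none. Fraenkel \cite{F00} treated simply-connected patches, and G\'omez-Serrano, Park, Shi \& Yao \cite{GPSY21} proved radial symmetry for all stationary patches and for all smooth, nonnegative, compactly supported stationary vorticities. Non-radial localized examples do exist when the vorticity changes sign \cite{AMPW16,EF26,EFR24,GPS21}. Rotating configurations with several holes and polygonal symmetry were recently built in \cite{BCGHM26,XZ26}.

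For the generalized Surface Quasi-Geostrophic equations (gSQG), simply-connected stationary patches are again discs \cite{GPSY21}. However, G\'omez-Serrano \cite{G19} found doubly-connected ones bifurcating from annuli, as suggested by the numerical simulations of \cite{HHH16}.\\

For QGSW, rotating patches were obtained near discs by Dritschel, Hmidi \& Renault \cite{DHR19} and near annuli by Roulley \cite{R22}. The stationary problem was taken up by Baroncini, Garc\'ia \& Roulley \cite{BGR26}, whose work is our starting point. They proved that simply-connected stationary patches are discs, and that $\mathbf{m}$-fold stationary patches bifurcate from suitable annuli when $\mathbf{m}$ is large. Thus the Eulerian rigidity fails. This leaves open how far it fails, since their solutions are highly symmetric and close to radial ones.

A second question is whether such states survive in the parent system \eqref{RSW}. There, an unsteady vortex is expected to radiate inertia-gravity waves \cite{FMN00}, and the rotating patches computed by P\l otka \& Dritschel \cite{PD14} are only quasi-equilibria. We are not aware of any earlier construction of an exact non-radial stationary or rotating patch for \eqref{RSW}.\\

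We answer both questions. In the whole paper, $\U\subset\R^2$ is a bounded connected open set with $C^\infty$ boundary and inward unit normal $n$. No symmetry or further topological condition is imposed.

\begin{defin}\label{def:perf}
Let $\delta\in(0,1)$ and $\lambda>0$. A $(\delta,\lambda)$-perforation of $\U$ is a domain $D=O\setminus\bigcup_{i=1}^{N}\overline{H_i}$ such that
\begin{enumerate}[label=(\alph*)]
\item $O$ is obtained from $\U$ by moving each $x\in\partial\U$ to $x+\eta(x)n(x)$, where $\eta\in C^\infty(\partial\U)$, $|\eta|\leqslant\delta/\lambda$ and $|\eta'|\leqslant\delta$;
\item the $H_i$ are smooth Jordan domains of diameter at most $\delta/\lambda$, with disjoint closures contained in $O$, and $N\leqslant\delta\lambda^2$.
\end{enumerate}
In particular, $D$ is connected and the holes $H_i$ have total area at most $\delta^3$.
\end{defin}

\begin{theo}\label{thm:QG}\textbf{(Stationary QGSW vortices of arbitrary shape)}\\
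For every $\U$ and $\delta\in(0,1)$, there exists $\lambda_0=\lambda_0(\U,\delta)$ such that the following hold for all $\lambda\geqslant\lambda_0$.
\begin{enumerate}[label=(\roman*)]
\item There is a $(\delta,\lambda)$-perforation $D$ of $\U$ such that $q=\one_D$ is a stationary solution of \eqref{QGSW}.
\item For every $\epsilon>0$, there are a $(\delta,\lambda)$-perforation $D$ of $\U$ and a stationary solution $q\in C_c^\infty(\R^2;[0,1])$ of \eqref{QGSW} which equals $\one_D$ outside the $\epsilon$-neighborhood of $\partial D$.
\end{enumerate}
\end{theo}

This determines all large-scale limits of connected stationary patches, since the hypotheses of the next statement are clearly necessary.

\begin{cor}\label{cor:dense}
Let $K\subset\R^2$ be nonempty, compact and connected, let $\varrho$ be measurable with $0\leqslant\varrho\leqslant\one_K$, and let $\lambda_k\to\infty$. There are connected smooth stationary patches $D_k$ of $(QGSW)_{\lambda_k}$ such that $\overline{D_k}\to K$ in the Hausdorff distance and $\one_{D_k}\rightharpoonup\varrho$ weakly-$*$ in $L^\infty(\R^2)$.
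\end{cor}

\begin{rem}\label{rem:sharp} We comment on the hypotheses.
\begin{enumerate}
\item The holes cannot be avoided, because a simply-connected stationary patch is a disc \cite[Thm. 1.2]{BGR26}.
\item The parameter $\lambda$ has to be large. At fixed $\lambda$, a limit in measure of stationary patches is stationary. Hence $\lambda_0(\U,\delta)\to\infty$ as $\delta\to0$ whenever $\U$ is simply-connected and not a disc. For the same reason, the theorem has no analogue for the scale-invariant Euler and $(gSQG)_\alpha$ equations, $\alpha\in(0,1)$.
\item Connectedness cannot simply be dropped. Suppose that a line disjoint from $\overline D$ splits a stationary patch $D$ into two nonempty parts $D_1$ and $D_2$. The boundary condition gives $\int_{D_1}\nabla\psi=0$. But $D_1$ does not contribute to this integral, by antisymmetry, and the contribution of $D_2$ has a nonzero component normal to the line.
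\item If $\U$ has no symmetry, then neither has $D$ for small $\delta$. We make no claim about stability.
\end{enumerate}
\end{rem}

Our second result shows that this flexibility is not produced by the quasi-geostrophic approximation.

\begin{theo}\label{thm:SW}\textbf{(Stationary RSW vortices of arbitrary shape)}\\
For every $\U$ and $\delta\in(0,1)$, there exist $\lambda_0,\kappa_0>0$, depending only on $(\U,\delta)$, such that the following hold whenever $\lambda=f/\sqrt{g\bar h}\geqslant\lambda_0$ and $0<|\kappa|\leqslant\kappa_0$.
\begin{enumerate}[label=(\roman*)]
\item There are a $(\delta,\lambda)$-perforation $D$ of $\U$ and a Lipschitz stationary solution $(h,U)$ of \eqref{RSW}, with $h>0$ and $(h-\bar h,U)$ exponentially decaying at infinity, such that
$$\frac{f+\curl U}{h}=\frac{f}{\bar h}\big(1+\kappa\one_D\big).$$
\item For every $\epsilon>0$, the same holds with $(h,U)$ of class $C^\infty$ and with $\one_D$ replaced by a function $q\in C_c^\infty(\R^2;[0,1])$ which equals $\one_D$ outside the $\epsilon$-neighborhood of $\partial D$.
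\end{enumerate}
\end{theo}

\begin{rem}
Both cyclones $(\kappa>0)$ and anticyclones $(\kappa<0)$ are covered. By scaling, one may fix $f,g,\bar h$ and dilate the domain instead. Thus each single system \eqref{RSW}, and each single equation \eqref{QGSW} with $\lambda>0$, has stationary vortices of all shapes.
\end{rem}

The following table places these statements among the known results.

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccc}
\hline
& Euler & $(\mathrm{gSQG})_\alpha$, $\alpha\in(0,1)$ & QGSW & RSW\\
\hline
Non-radial examples & none \cite{GPSY21} & near annuli \cite{G19} & near annuli \cite{BGR26} & \textbf{Theorem \ref{thm:SW}}\\
\hline
Near every shape & no & no & \textbf{Theorem \ref{thm:QG}} & \textbf{Theorem \ref{thm:SW}}\\
\hline
\end{tabular}
\caption{Stationary patches. Shapes are compared in measure and up to dilation.}
\end{table}

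\subsection{Ideas of the proofs}
After a dilation, the Rossby radius is $1$ and the domain is $\U_L\triangleq L\,\U$, with $L=\lambda$ large. The Green kernel $G\triangleq\frac1{2\pi}K_0(|\cdot|)$ decays exponentially. Stationarity can be read as a balance of forces: the components of the complement of $D$ attract one another, and $\partial O$ behaves like an interface with surface tension. We inflate this interface by a small pressure and hold it from inside by a network of holes under tension. The tension does not depend on $L$. The curvature of $\partial\U_L$, which is of order $1/L$, is then a small load that the network can absorb.\\

\noindent\ding{172} \textbf{The network} (Section \ref{sec:net}). We triangulate $\U_L$ with a large mesh size $\ell$ independent of $L$. The cotangent weights \cite{PP93} of a uniformly strict Delaunay triangulation are positive tensions which balance a constant pressure. We put a hole at each vertex and a chain of smaller holes along each edge. Their areas are read off a packing of discs, in such a way that only tangent discs interact at leading order and the tension of each edge is a free parameter.\\

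\noindent\ding{173} \textbf{The free boundaries} (Section \ref{sec:shape}). A contraction argument in the uniform norm determines the boundaries, up to one vector multiplier for each hole and one scalar multiplier for each boundary vertex.\\

\noindent\ding{174} \textbf{The balance of forces} (Section \ref{sec:force}). The number of holes is of order $L^2$, while the error at each hole does not tend to $0$ as $L\to\infty$. Arbitrary errors of this size would add up and destroy the network. The actual errors come from central pair forces, so they do no work in a rigid motion. We bound their work by the $\ell^1$ norm of the elongations of the edges, using the $L^1$ trace inequality of Temam \& Strang \cite{TS80} near the boundary. By duality, they are cancelled by a uniformly small change of the tensions.\\

\noindent\ding{175} \textbf{Conclusion} (Section \ref{sec:proof}). The difference between \eqref{RSW} and \eqref{QGSW} is the divergence of a symmetric tensor of size $O(\kappa)$, so it is an error of the same kind. A single fixed point argument proves both theorems.\\

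Gluing along balanced networks goes back to Kapouleas \cite{K90}. The construction closest to ours is that of Ao, Musso, Pacard \& Wei \cite{AMPW16}, who placed chains of bumps of both signs along a fixed finite network to obtain solutions of $\Delta u-u+u^3=0$ without symmetry. In our setting all interactions have the same sign, the network is coupled to a free boundary, and its size is unbounded at fixed spacing. The treatment of a single hole follows the usual desingularization of point vortices \cite{HW22,HM17}.

\section{A prestressed network of holes}\label{sec:net}
From now on $f=g=\bar h=1$, the Rossby radius is $1$, and the target domain is $\U_L$. The value $\kappa=0$ stands for QGSW.

The letters $c,C$, and the constants implicit in $O(\cdot)$ and $\asymp$, are positive and depend only on $\U$. We first choose $\ell$ large. We then take $L$ large and $|\kappa|$ small in terms of $\ell$. All statements are understood in this regime. The symbol $o(1)$ denotes a quantity which tends to $0$ as $(1/L,\kappa)\to(0,0)$ with $\ell$ fixed, uniformly in all other data. In particular, it can be absorbed in any positive function of $\ell$.

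Let $\gamma$ be an arclength parametrization of $\Gamma\triangleq\partial\U_L$ and $X(s,y)\triangleq\gamma(s)+y\,n(s)$. We also write $y(x)$ for the signed distance to $\Gamma$, positive in $\U_L$. The curvature of $\Gamma$ is $O(1/L)$, and the length of $\Gamma$ inside any disc of radius $R$ is at most $CR$.

\subsection{The triangulation}
On each component of $\Gamma$ we choose equally spaced nodes $s_\sigma$, $\sigma\in\mathsf V_\partial$, with spacing $\ell_\sigma=\ell+o(1)$. We set
$$n_\sigma\triangleq n(s_\sigma),\qquad x_\sigma\triangleq X\big(s_\sigma,\tfrac{13}{10}\ell\big).$$
Let $\mathcal P\subset\U_L$ be the closed region bounded by the polygonal lines joining consecutive points $x_\sigma$. Given a triangulation with vertices $(x_\sigma)_{\sigma\in\mathsf V}$, a \emph{displacement} is a family $W=(W_\sigma)_{\sigma\in\mathsf V}$ of vectors. For an edge $\ee=[x_\sigma,x_{\sigma'}]$, we define its direction and its elongation by
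$$t_\ee\triangleq\frac{x_{\sigma'}-x_\sigma}{|\ee|},\qquad\ee(W)\triangleq(W_{\sigma'}-W_\sigma)\cdot t_\ee,\qquad\textnormal{and we set}\quad\|W\|\triangleq\sum_{\ee}|\ee(W)|.$$

\begin{lem}\label{lem:mesh}
There is a triangulation of $\mathcal P$, with boundary vertices $(x_\sigma)_{\sigma\in\mathsf V_\partial}$, which has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its vertices are at least $0.88\,\ell$ apart, its edges have length at most $1.82\,\ell$, and its angles are at least $28^\circ$.
\item There are weights $m_\ee\in[c,C]$ such that, for every displacement $W$,
\begin{equation}\label{prestress}
\sum_{\ee}m_\ee\,\ee(W)=-\sum_{\sigma\in\mathsf V_\partial}\big(n_\sigma+o(1)\big)\cdot W_\sigma.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
We use standard ideas from mesh generation \cite{BDG14,C89,R95} and measure lengths in units of $\ell$.
\step{Vertices} Complete the boundary vertices into a maximal $0.9$-separated subset of $\mathcal P$. The added points are at distance more than $0.7$ from $\partial\mathcal P$. We keep the boundary vertices fixed and move the added points one after the other, by at most $0.01$. We require that each one end at distance at least $c_1$ from every circle through three already fixed points lying within distance $4$ of its initial position. The number of such circles is bounded, and each excludes an area $O(c_1)$. So this is possible for an absolute constant $c_1>0$. The final set is $0.88$-separated, and every point of $\mathcal P$ is within $0.91$ of it.
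\step{Triangles} Take a Delaunay triangulation of this set. For a side $\ee$ of $\partial\mathcal P$, each point of the closed disc $B_\ee$ with diameter $\ee$ is within $0.71$ of an endpoint of $\ee$. So $B_\ee$ contains no other vertex, and $\ee$ is a Delaunay edge. Hence the triangulation restricts to $\mathcal P$.

The circumcenter of a triangle of $\mathcal P$ belongs to $\mathcal P$. Otherwise, a segment from the interior of the triangle to its circumcenter would cross a side $\ee$ of $\partial\mathcal P$. The endpoints of $\ee$ are not in the open circumdisc, so $\ee$ would cut this disc into two caps, with the triangle in the smaller one. This cap is contained in $B_\ee$, which would then contain three vertices.

It follows that all circumradii are at most $0.91$. Thus edges have length at most $1.82$, and the sine of each angle is at least $0.88/1.82>\sin28^\circ$.
\step{Weights} Set $m_\ee\triangleq\frac{|\ee|}{2}\sum\cot\alpha$, the sum being over the one or two angles opposite to $\ee$. Clearly $m_\ee\leqslant C$. For a boundary edge, the law of cosines and $2\cdot0.88^2>1.5$ give $\cos\alpha\geqslant c$.

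For an interior edge, the Delaunay property gives $\alpha+\alpha'\leqslant\pi$, with equality only if the four vertices are cocircular. They are not all boundary vertices, since nearby boundary vertices are almost collinear. The last one to be fixed is therefore at distance at least $c_1$ from the circle through the other three, if there is one. By compactness of the set of configurations satisfying $(i)$, we get $\alpha+\alpha'\leqslant\pi-c$. Hence $\cot\alpha+\cot\alpha'\geqslant\sin(\alpha+\alpha')\geqslant c$.

Finally, by Heron's formula, the derivative of the area of a triangle with respect to the length $|\ee|$ of one side is $\frac{|\ee|}{2}\cot\alpha$. So the left-hand side of \eqref{prestress} is the first variation of the area of $\mathcal P$. This variation also equals $\sum_{\mathsf V_\partial}N_\sigma\cdot W_\sigma$, where $N_\sigma$ is the half-sum of the outward normals of the two sides at $x_\sigma$, weighted by their lengths. Since $N_\sigma=-n_\sigma+o(1)$, the lemma follows.
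\end{proof}

\subsection{Positions and areas of the holes}
Each hole $i$ is given a reference center $x_i^0$ and an auxiliary disc $B(x_i^0,r_i\ell)$. This disc only serves to compute the area of the hole, which is much smaller. There are three kinds of holes.
\begin{enumerate}[label=\textbullet]
\item A \emph{hub} at each vertex $x_\sigma$, with $r_i=\frac1{10}$.
\item An \emph{anchor} at $X(s_\sigma,\frac{11}{10}\ell)$ for each $\sigma\in\mathsf V_\partial$, with $r_i=\frac1{10}$.
\item A chain of $101$ \emph{links} centered on each edge $\ee$. Their discs are equal and consecutively tangent, and they fill the space between the discs of the two hubs. Thus $r_i=(|\ee|/\ell-\frac15)/202\in[0.003,0.009]$.
\end{enumerate}
We write $d_{ij}\triangleq|x_i^0-x_j^0|$ and $y_i\triangleq y(x_i^0)$. We write $i\sim j$ if the two holes are consecutive along an edge, or if they are a boundary hub and its anchor. In that case $d_{ij}=(r_i+r_j)\ell$. All other pairs of distinct holes satisfy
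\begin{equation}\label{gap}
d_{ij}-(r_i+r_j)\ell\geqslant c\,d_{ij}.
\end{equation}
Indeed, links on two edges with a common vertex are at least $\frac{\ell}{10}\sin28^\circ>0.04\,\ell$ apart. A vertex is at distance at least $0.4\,\ell$ from the edges that do not contain it, and so are two disjoint edges from each other. An anchor is at distance at least $0.19\,\ell$ from all links and $0.6\,\ell$ from the other hubs and anchors.

The order of magnitude of the tensions will be
$$\tau\triangleq\ell^{\frac12}e^{-2\ell}.$$
The parameters of the construction are a tension $T_\ee$ for each edge, a tension $P_\sigma$ for each anchor, and a shift $z_i\in\R^2$ for each link or anchor. They range over the compact convex set
\begin{equation}\label{box}
\mathcal B\triangleq\Big\{(T,P,z)\quad\textnormal{s.t.}\quad|T_\ee-\tau m_\ee|\leqslant\tau\ell^{-\frac14},\quad|P_\sigma-\tau|\leqslant\tau\ell^{-\frac13},\quad|z_i|\leqslant\ell^{-2}\Big\}.
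\end{equation}
The actual centers are $x_i\triangleq x_i^0+z_i$, with $z_i\triangleq0$ for hubs.

Let $\Upsilon\triangleq\frac1{2\pi}K_1$, so that $\nabla G(x)=-\Upsilon(|x|)\frac{x}{|x|}$. We give all hubs the area $e^{-11\ell/10}/\big(2\Upsilon(\ell/5)\big)$. The other areas $A_i=\pi\rho_i^2$ are determined by requiring, for $i\sim j$,
\begin{equation}\label{areas}
A_iA_j\Upsilon(d_{ij})=\begin{cases}T_\ee&\textnormal{if $i$ and $j$ lie on the edge }\ee,\\ P_\sigma&\textnormal{if $i$ and $j$ are the hub and the anchor of }\sigma.\end{cases}
\end{equation}
Along an edge, these equations give one common area to the odd links and another one to the even links. As $101$ is odd, the last equation coincides with the first one, so the system is consistent. The area of the hubs was chosen so that
\begin{equation}\label{anchor}
\tfrac12A_ie^{-y_i}=P_\sigma\qquad\textnormal{for the anchor $i$ of }\sigma.
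\end{equation}
By \eqref{G:far}, we have $A_i\asymp\ell^{\frac12}e^{-(1-r_i)\ell}=\tau e^{(1+r_i)\ell}$ for every hole. Together with \eqref{gap}, this gives
\begin{align}
A_iA_j\Upsilon(d_{ij})&\leqslant C\tau e^{-cd_{ij}}&&\textnormal{if }i\neq j\textnormal{ and }i\not\sim j,\label{far}\\
A_ie^{-d}&\leqslant C\tau e^{-d/12}&&\textnormal{if }d\geqslant\tfrac65\ell,\label{deep}\\
\rho_i+\ell\tau\rho_i^{-3}&\leqslant e^{-2\ell/5}.&&\label{small}
\end{align}
Note that \eqref{deep} applies to $d=y_i$ for every hub and link. The centers are $c\ell$-separated, so these exponential bounds can be summed uniformly in $L$.

\subsection{Infinitesimal rigidity}
A \emph{rigid field} is a map $R(x)=a+\omega x^\perp$ with $a\in\R^2$ and $\omega\in\R$. We set $|R|_\sigma\triangleq|R(x_\sigma)|+\ell|\omega|$, and $\nabla^s$ denotes the symmetric gradient.

Given a displacement $W$, the rotation of an edge $\ee=[x_\sigma,x_{\sigma'}]$ is $\omega_\ee\triangleq(W_{\sigma'}-W_\sigma)\cdot t_\ee^\perp/|\ee|$. We select once and for all one edge at each vertex $\sigma$, denote its rotation by $\omega_\sigma$, and put
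$$R_\sigma(x)\triangleq W_\sigma+\omega_\sigma(x-x_\sigma)^\perp.$$
We also assign each hole $i$ to a vertex $\sigma(i)$. Hubs and anchors go to their own vertex, and all the links of an edge go to one and the same endpoint. Let $(\zeta_\sigma)$ be a smooth partition of unity on $\overline{\U_L}$ such that
$$\operatorname{supp}\zeta_\sigma\subset B(x_\sigma,3\ell),\qquad|\nabla\zeta_\sigma|\leqslant C/\ell,\qquad\zeta_{\sigma(i)}=1\quad\textnormal{on }B(x_i^0,1).$$
It exists because the points $x_i^0$ are $c\ell$-separated. We define
$$\widetilde W\triangleq\sum_\sigma\zeta_\sigma R_\sigma,\qquad\mathcal X\triangleq\Big\{W\quad\textnormal{s.t.}\quad\int_\Gamma\widetilde W\cdot R=0\ \textnormal{ for every rigid field }R\Big\}.$$
If $W$ is the restriction of a rigid field $R$ to the vertices, then $R_\sigma=\widetilde W=R$. Hence every displacement is the sum of a rigid one and of an element of $\mathcal X$.

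\begin{lem}\label{lem:rigid}
For every displacement $W$ and every integer $k\geqslant1$,
\begin{equation}\label{rigid1}
\sum_{|x_\sigma-x_{\sigma'}|\leqslant k\ell}|R_\sigma-R_{\sigma'}|_\sigma\leqslant Ck^5\|W\|,\qquad\int_{\U_L}|\nabla^s\widetilde W|\leqslant C\ell\|W\|.
\end{equation}
If $W\in\mathcal X$, then also
\begin{equation}\label{rigid2}
\sum_{y(x_\sigma)\leqslant k\ell}|R_\sigma|_\sigma\leqslant Ck^5\|W\|.
\end{equation}
In particular, $\|\cdot\|$ is a norm on $\mathcal X$.
\end{lem}
\begin{proof}
On a triangle, the three elongations determine the symmetric gradient of the affine interpolant of $W$, with uniform bounds by Lemma \ref{lem:mesh}-$(i)$. So they control $\ell|\omega_\ee-\omega_{\ee'}|$ for any two sides of this triangle. For $\ee=[x_\sigma,x_{\sigma'}]$, we have
$$R_\sigma(x_{\sigma'})-W_{\sigma'}=-\ee(W)\,t_\ee+(\omega_\sigma-\omega_\ee)|\ee|\,t_\ee^\perp.$$
Turning around the two vertices, we find that $|R_\sigma-R_{\sigma'}|_\sigma\leqslant C\sum|\ee'(W)|$, the sum being over the sides of the triangles containing $x_\sigma$ or $x_{\sigma'}$.

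Since $\U$ is smooth and connected, the intrinsic and Euclidean distances of $\mathcal P$ are comparable, uniformly in $L$. So two vertices at distance at most $k\ell$ are joined by a path of at most $Ck$ edges. Along this path, the norms $|\cdot|_\sigma$ differ by a factor at most $Ck$. A given edge is used by at most $Ck^4$ pairs. This proves the first bound in \eqref{rigid1}. The second one follows from $\nabla^s\widetilde W=\sum_{\sigma'}\operatorname{sym}\big(\nabla\zeta_{\sigma'}\otimes(R_{\sigma'}-R_\sigma)\big)$, which holds for any $\sigma$.

Now let $W\in\mathcal X$. Theorem \ref{thm:trace} gives $\int_\Gamma|\widetilde W|\leqslant C\ell\|W\|$. For $\sigma\in\mathsf V_\partial$, the arc $I_\sigma\triangleq\{|s-s_\sigma|\leqslant\ell_\sigma/2\}$ of $\Gamma$ is almost a segment of length $\ell$. Therefore,
$$\ell|R_\sigma|_\sigma\leqslant C\int_{I_\sigma}|R_\sigma|\leqslant C\int_{I_\sigma}|\widetilde W|+C\ell\sum_{|x_{\sigma'}-x_\sigma|\leqslant5\ell}|R_\sigma-R_{\sigma'}|_\sigma.$$
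Summing gives $\sum_{\mathsf V_\partial}|R_\sigma|_\sigma\leqslant C\|W\|$. Finally, if $y(x_\sigma)\leqslant k\ell$ and $\sigma^*$ is a nearest boundary vertex, then $|R_\sigma|_\sigma\leqslant|R_\sigma-R_{\sigma^*}|_\sigma+Ck|R_{\sigma^*}|_{\sigma^*}$. Each $\sigma^*$ is used at most $Ck^2$ times, and \eqref{rigid2} follows.
\end{proof}

\section{The free boundaries}\label{sec:shape}
In this section the parameters are frozen, and we solve the boundary equations up to finitely many multipliers.

\subsection{Functional setting}
To handle \eqref{RSW} and smooth solutions, we allow a small correction $w$ of the stream function. Let
$$\|w\|_{k,*}\triangleq\sup_{x\in\R^2}e^{\frac12\dist(x,\U_L)}\|w\|_{W^{k,4}(B(x,1))},\qquad\mathcal K\triangleq\big\{w\quad\textnormal{s.t.}\quad\|w\|_{2,*}\leqslant\varpi\big\},\qquad\varpi\triangleq|\kappa|^{\frac12}+\tfrac1L.$$
By the Sobolev embedding and the decay at infinity, $\mathcal K$ is a compact convex subset of $C_b^1(\R^2)$, and $\|w\|_{C^1}=o(1)$ on $\mathcal K$. For Theorem \ref{thm:QG}-$(i)$ alone, one may take $w=0$ throughout.

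Fix $(T,P,z,w)\in\mathcal B\times\mathcal K$. Let $\Pi$ be the projection of $C(\R/2\pi\mathbb Z)$ which removes the Fourier modes $0$ and $\pm1$. The unknown \emph{shapes} are continuous functions $\eta$ on $\Gamma$ and $\xi_i=\Pi\xi_i$ on the circle, with
\begin{equation}\label{ball}
\max\Big(\|\eta\|_\infty,\max_i\|\xi_i\|_\infty\Big)\leqslant\varepsilon\triangleq e^{-\ell/4}.
\end{equation}
Lipschitz constants with respect to the shapes refer to this norm. With $\rr\triangleq(\cos\theta,\sin\theta)$, the curves
$$Y(s)\triangleq X\big(s,\eta(s)\big),\qquad Y_i(\theta)\triangleq x_i+\rho_i\sqrt{1+2\xi_i(\theta)}\,\rr$$
bound a deformation $O$ of $\U_L$ and holes $H_i$ of area exactly $A_i$. We set $D\triangleq O\setminus\bigcup_i\overline{H_i}$ and
$$V\triangleq G*\one_{\R^2\setminus O},\qquad V_i\triangleq G*\one_{H_i},\qquad V_H\triangleq\sum_iV_i.$$
Since $\int G=1$, the opposite of the corrected stream function is
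$$\phi\triangleq G*\one_D+w=1-v,\qquad v\triangleq V+V_H-w.$$
Our aim is to make $\phi$ constant on each boundary curve.

\subsection{The linear operators}
Functions on a component of $\Gamma$ are regarded as periodic functions of $s\in\R$. The linearized operator at a straight interface is
$$\mathcal L\eta\triangleq\tfrac12\eta-G(\cdot,0)*\eta.$$
By \eqref{G:line}, its symbol at frequency $k$ is $\frac12\big(1-\langle k\rangle^{-1}\big)$, where $\langle k\rangle\triangleq\sqrt{1+k^2}$. It degenerates at low frequencies, which is the reason for introducing one multiplier per node.

Let $\Lambda_\sigma(s)\triangleq(1-|s-s_\sigma|/\ell_\sigma)_+$. Fix an even function $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$ and $\int|t|\chi(t)\,dt=0$, and let $\chi_\sigma(s)\triangleq\ell_\sigma^{-1}\chi\big((s-s_\sigma)/\ell_\sigma\big)$. For the scalar product of $L^2(\Gamma)$, we then have $\langle\chi_\sigma,\Lambda_{\sigma'}\rangle=1$ if $\sigma=\sigma'$, and $0$ otherwise.

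\begin{lem}\label{lem:inverse}
There is a linear operator $\mathcal R$ on $C(\Gamma)$, of norm at most $C\ell^2$, such that
$$\mathcal L\mathcal RF=F-\sum_{\sigma\in\mathsf V_\partial}\langle F,\Lambda_\sigma\rangle\chi_\sigma.$$
\end{lem}
\begin{proof}
Denote the right-hand side by $F^\circ$. It is orthogonal to every $\Lambda_\sigma$, and $\|F^\circ\|_\infty\leqslant C\|F\|_\infty$. Between two consecutive nodes, let $Q$ solve $Q''=F^\circ$ with $Q=0$ at the nodes. Then $\|Q\|_\infty\leqslant C\ell^2\|F\|_\infty$. Integrating by parts gives $Q'(s_\sigma^-)-Q'(s_\sigma^+)=\langle F^\circ,\Lambda_\sigma\rangle=0$, so $Q\in C^2(\Gamma)$. Set
$$\mathcal RF\triangleq2(F^\circ-Q)+4\,G(\cdot,0)*(F^\circ-Q).$$
Then $\mathcal L\mathcal RF$ is obtained from $Q$ by the multiplier $-(1-\langle k\rangle^{-1})(1+\langle k\rangle^{-1})\langle k\rangle^2=-k^2$. Hence it equals $F^\circ$.
\end{proof}

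For a hole, the relevant operator is the classical one at the Rankine vortex, namely the multiplier $\mathcal L_\circ$ with symbol $\frac12(1-|k|^{-1})$ for $|k|\geqslant2$. Its inverse has symbol $2+2(|k|-1)^{-1}$. It is twice the identity plus the convolution with an $L^2$ function, so it is bounded for the uniform norm.

\subsection{Nonlinear estimates}
We denote by $\overline V(y)\triangleq\frac12\int_y^\infty e^{-|t|}dt$ the potential of the half-plane $\{y<0\}$. We begin with the action of each curve on itself.

\begin{lem}\label{lem:self}
The following hold for shapes satisfying \eqref{ball}.
\begin{enumerate}[label=(\roman*)]
\item We have $V=\overline V(y)+O(\varepsilon^{\frac12})$ in $\R^2$, and $\nabla V=-\frac12e^{-|y|}n+O(\varepsilon^{\frac12})$ for $|y|\leqslant1$. Moreover,
$$V\circ Y=\tfrac12-\mathcal L\eta+\mathcal N(\eta),$$
where $\mathcal N(0)=o(1)$ and, for $t\leqslant\varepsilon$, the Lipschitz constant of $\mathcal N$ on $\{\|\eta\|_\infty\leqslant t\}$ is at most $Ct^{\frac12}+o(1)$.
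\item For $|x|\leqslant3$, we have $\rho_i^{-1}\nabla V_i(x_i+\rho_ix)=-\frac{x}{2\max(1,|x|^2)}+O(\varepsilon^{\frac12})$. Moreover,
$$\rho_i^{-2}\Pi(V_i\circ Y_i)=-\mathcal L_\circ\xi_i+\mathcal N_i(\xi_i),$$
where $\mathcal N_i(0)=0$ and $\mathcal N_i$ has Lipschitz constant at most $C\varepsilon^{\frac12}$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Let $V^0$ be the function $V$ for $\eta=0$. As $L\to\infty$, the domain seen from any boundary point converges locally to a half-plane, uniformly in this point. Since $G$ and $\nabla G$ are integrable,
\begin{equation}\label{flat}
V^0=\overline V(y)+o(1)\quad\textnormal{in }\R^2,\qquad\nabla V^0=-\tfrac12e^{-|y|}n+o(1)\quad\textnormal{for }|y|\leqslant2\ell.
\end{equation}
Let $\|\eta\|_\infty\leqslant t$. For every $x$, the integral of $(G+|\nabla G|)(x-\cdot)$ over the strip $\{|y|\leqslant t\}$ is at most $Ct|\log t|$. Hence $\|V-V^0\|_{C^1}\leqslant Ct^{\frac12}$, which gives the first two claims.

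For fixed $s$, the derivative of $V(Y(s))$ along a segment of shapes with direction $\dot\eta$ is
$$n(s)\cdot\nabla V\big(Y(s)\big)\,\dot\eta(s)+\int_\Gamma G\big(Y(s)-Y(s')\big)J(s')\,\dot\eta(s')\,ds',$$
where $J=1+o(1)$ is the Jacobian of $X$. Continuity of the shapes suffices here, because $V$ is $C^1$ and $|Y(s)-Y(s')|\geqslant\frac12|\gamma(s)-\gamma(s')|$. The first coefficient is $-\frac12+O(t^{\frac12})+o(1)$. Splitting at $|\gamma(s)-\gamma(s')|=t$, we also get
$$\int_\Gamma\big|G\big(Y(s)-Y(s')\big)-G\big(\gamma(s)-\gamma(s')\big)\big|\,ds'\leqslant Ct|\log t|.$$
By dominated convergence, the operator with kernel $G(\gamma(s)-\gamma(s'))$ differs from the convolution with $G(\cdot,0)$ by $o(1)$ in norm. So the derivative is $-\mathcal L\dot\eta$, up to an error $\big(Ct^{\frac12}+o(1)\big)\|\dot\eta\|_\infty$. Integrating along the segment proves $(i)$.

$(ii)$ We rescale by $\rho_i$. By \eqref{G:near}, the kernel $G(\rho_i\,\cdot)$ equals $-\frac1{2\pi}\log|\cdot|$, plus a constant, plus a term which is $O(\rho_i)$ in $C^1$ on bounded sets. The constant is removed by $\nabla$ and by $\Pi$, and $\rho_i\leqslant\varepsilon$. We repeat the proof of $(i)$ with the unit circle in place of $\Gamma$, the area element being $d\xi\,d\theta$. This gives the gradient estimate. It also shows that the derivative is, up to $O(\varepsilon^{\frac12})\|\dot\xi\|_\infty$,
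$$-\frac12\dot\xi(\theta)-\frac1{2\pi}\int_0^{2\pi}\log|\rr-\mathbf r_{\theta'}|\,\dot\xi(\theta')\,d\theta'=-\mathcal L_\circ\dot\xi(\theta).$$
Finally, $\mathcal N_i(0)=0$ by radial symmetry.
\end{proof}

We turn to the action of distinct curves on one another.

\begin{lem}\label{lem:inter}
The following hold for shapes satisfying \eqref{ball}.
\begin{enumerate}[label=(\roman*)]
\item On $B(x_i,3\rho_i)$ we have $|\nabla V|\leqslant Cy_ie^{-y_i}$. If $i$ is the anchor of $\sigma$, then on this disc
\begin{equation}\label{pull}
A_i\nabla V=-P_\sigma e^{-z_i\cdot n_\sigma}n_\sigma+O(\tau e^{-c\ell}).
\end{equation}
\item For $x\in B(x_i,3\rho_i)$, the vector $\nabla(v-V_i)(x)$ and its Lipschitz constant with respect to the shapes are $O(\ell\tau/A_i)$.
\item The function $V_H\circ Y$ and its Lipschitz constant with respect to the shapes are $O(\tau)$, and
$$\langle V_H\circ Y,\Lambda_\sigma\rangle=P_\sigma+O\big(\tau\ell^{-\frac12}\big).$$
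\end{enumerate}
\end{lem}
\begin{proof}
At a point $x$ of $B(x_i,3\rho_i)$, the vector $\nabla V$ and its Lipschitz constant with respect to $\eta$ are bounded by
$$\int_{|x'|\geqslant y_i-1}|\nabla G(x')|\,dx'+C\int_\Gamma\Upsilon\big(|x-\gamma(s)|\big)\,ds\leqslant Cy_ie^{-y_i}.$$
Then \eqref{pull} follows from \eqref{flat} and \eqref{anchor}, with a relative error $O(\ell\varepsilon+\rho_i)$. This proves $(i)$.

The derivative of $V_j(x)$ with respect to $\xi_j$ is $\rho_j^2\int G(x-Y_j)\dot\xi_j\,d\theta$. So for $|x-x_j^0|\geqslant2$, the quantities $V_j(x)$, $\nabla V_j(x)$ and their Lipschitz constants with respect to $\xi_j$ are $O\big(A_j\Upsilon(|x-x_j^0|)\big)$. Summing over $j\neq i$ and using \eqref{areas}--\eqref{deep} gives $(ii)$.

Let $s\in I_\sigma$. All holes except the anchor $i$ of $\sigma$ have their centers at distance at least $\frac65\ell$ from $\gamma(s)$, since $1.1^2+0.5^2>1.2^2$. By \eqref{deep}, they contribute $O(\tau e^{-c\ell})$ to $V_H(Y(s))$ and to its Lipschitz constant. The anchor contributes $O(\tau)$ to both, and
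$$V_H\big(Y(s)\big)=A_i\,G(s-s_\sigma,y_i)\big(1+O(\ell^{-2})\big)+O(\tau e^{-c\ell}).$$
By \eqref{G:line} and \eqref{anchor}, the function $A_iG(\cdot,y_i)$ has integral $P_\sigma$ on $\R$ and first absolute moment $O(\tau\ell^{\frac12})$. The hat functions are $C/\ell$-Lipschitz, equal $1$ at their own node and vanish at the others. This gives $(iii)$.
\end{proof}

\subsection{Solution up to multipliers}
\begin{prop}\label{prop:shape}
For each $(T,P,z,w)\in\mathcal B\times\mathcal K$, there are shapes satisfying \eqref{ball}, numbers $\mu_\sigma,c_i$ and vectors $b_i$, all depending continuously on $(T,P,z,w)$, such that
\begin{equation}\label{mult}
\phi\circ Y=c_0-\sum_{\sigma\in\mathsf V_\partial}\mu_\sigma\chi_\sigma,\qquad\phi\circ Y_i(\theta)=c_i-b_i\cdot\rr,\qquad c_0\triangleq\frac12-\frac\tau\ell.
\end{equation}
They have the following properties.
\begin{enumerate}[label=(\roman*)]
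\item $\mu_\sigma=P_\sigma-\tau+O(\tau\ell^{-\frac12})$.
\item We have $n\cdot\nabla\phi\geqslant c$ for $|y|\leqslant1$, and $\pm(\phi-c_0)\geqslant c$ for $\pm y\geqslant1$. With $r=|x-x_i|$, we have $\partial_r\phi\geqslant c\rho_i$ for $\frac12\rho_i\leqslant r\leqslant2\rho_i$. Moreover, $\phi\leqslant c_i-c\rho_i^2$ for $r\leqslant\frac12\rho_i$, and $\phi\geqslant c_i+c\rho_i^2$ for $r=2\rho_i$.
\item The shapes are of class $C^1$, and $|\eta'|\leqslant C\varepsilon^{\frac12}$.
\item The force $F_i\triangleq\int_{H_i}\nabla v$ satisfies $F_i\cdot b_i\geqslant\rho_i|b_i|^2$. For every rigid field $R$,
$$\Big|\int_{H_i}\nabla v\cdot R\Big|\leqslant C\rho_i|b_i|\sup_{H_i}|R|.$$
\end{enumerate}
\end{prop}
\begin{proof}
Put $\mathcal F\triangleq\mathcal N(\eta)+(V_H-w)\circ Y-\tau/\ell$ and consider the system
$$\eta=\mathcal R\mathcal F,\qquad\xi_i=\mathcal L_\circ^{-1}\Big(\mathcal N_i(\xi_i)+\rho_i^{-2}\Pi\big((v-V_i)\circ Y_i\big)\Big).$$
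The projection $\Pi$ removes constants, so only the oscillation of $v-V_i$ on $B(x_i,3\rho_i)$ matters. By Lemma \ref{lem:inter}-$(ii)$ and \eqref{small}, the last term and its Lipschitz constant are $O(\ell\tau\rho_i^{-3})=O(e^{-2\ell/5})$. Hence the right-hand side of the system has size $O(e^{-2\ell/5})\leqslant\varepsilon/2$ at the origin, and Lipschitz constant $O(\ell^2\varepsilon^{\frac12})\leqslant\frac12$ on the ball \eqref{ball}. It has a unique fixed point there, which is continuous in the parameters. Lemmas \ref{lem:inverse} and \ref{lem:self} give \eqref{mult}, with $\mu_\sigma=\langle\mathcal F,\Lambda_\sigma\rangle$.

$(i)$ From $\|\eta\|_\infty\leqslant C\ell^2(\varepsilon^{\frac12}\|\eta\|_\infty+\tau)$, we get $\|\eta\|_\infty\leqslant C\ell^2\tau$. Thus $\mathcal N(\eta)=O(\ell^3\tau^{\frac32})$. We conclude with Lemma \ref{lem:inter}-$(iii)$ and $\langle1,\Lambda_\sigma\rangle=\ell+o(1)$.

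$(ii)$ The centers are $c\ell$-separated and $\rho_i\leqslant\varepsilon$, so $\|V_H\|_{C^1}\leqslant C\varepsilon$. Near the hole $i$, we have $|\nabla(v-V_i)|\leqslant\varepsilon\rho_i$. The claims now follow from the profiles in Lemma \ref{lem:self}, since $c_i$ is the mean value of $\phi\circ Y_i$.

$(iii)$ We apply the implicit function theorem to \eqref{mult}. The same profiles give $\eta'=O(\varepsilon^{\frac12})$, $b_i=O(\varepsilon^{\frac12}\rho_i^2)$ and $\xi_i'=O(\varepsilon^{\frac12})$.

$(iv)$ Rigid fields are divergence-free, so $\int_{H_i}\nabla v\cdot R=\int_{\partial H_i}(b_i\cdot\rr)\,R\cdot\nu$, where $\nu$ is the outward normal. This gives the upper bound. Write $Y_i=x_i+r(\theta)\rr$. An integration by parts yields
$$F_i=\int_0^{2\pi}(b_i\cdot\rr)\big(r\,\rr-r'\,\rr^\perp\big)\,d\theta=\int_0^{2\pi}r(\theta)\,(b_i\cdot\rr^\perp)\,\rr^\perp\,d\theta.$$
The lower bound follows from $r\geqslant\rho_i/2$.
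\end{proof}

\section{The balance of forces}\label{sec:force}
From now on, the shapes are those of Proposition \ref{prop:shape}. The force on a link or an anchor will be cancelled by its shift, and the forces on the hubs by the tensions.

\subsection{Links and anchors}
For a link or an anchor $i$, let $T_i$ be the corresponding tension, $T_\ee$ or $P_\sigma$.

\begin{lem}\label{lem:links}
There is an invertible linear map $\mathcal J$ on the space of shifts, independent of $(T,P,z,w)$, such that $\|\mathcal J^{-1}\|\leqslant C\ell$ for the maximum norm and
$$F_i/T_i=(\mathcal Jz)_i+O(\ell^{-4})\qquad\textnormal{for every link or anchor }i.$$
\end{lem}
\begin{proof}
A hole exerts no force on itself, because $\nabla G$ is odd. By \eqref{far} and \eqref{small},
$$F_i=\sum_{j\sim i}A_iA_j\nabla G(x_i-x_j)+\int_{H_i}\nabla V+O(\tau e^{-c\ell}).$$
For $j\sim i$, set $t_{ij}\triangleq(x_j^0-x_i^0)/d_{ij}$. Taylor's formula, \eqref{areas} and \eqref{G:far} give
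$$\frac{A_iA_j}{T_i}\nabla G(x_i-x_j)=t_{ij}+\mathsf K_{ij}(z_j-z_i)+O(\ell^{-4}),\qquad\mathsf K_{ij}\triangleq\frac{\Upsilon'(d_{ij})}{\Upsilon(d_{ij})}\,t_{ij}\otimes t_{ij}+\frac1{d_{ij}}\,t_{ij}^\perp\otimes t_{ij}^\perp.$$

For a link, the two vectors $t_{ij}$ cancel, and the term $\int_{H_i}\nabla V$ is $O(\tau e^{-c\ell})$ by \eqref{deep}. We set $(\mathcal Jz)_i\triangleq\sum_{j\sim i}\mathsf K_{ij}(z_j-z_i)$. On each edge, the components along $t_\ee$ and $t_\ee^\perp$ decouple. Each gives a weighted discrete Laplacian on $101$ points, with Dirichlet conditions at the hubs. The weights are $-1+O(1/\ell)$ in the first case and $\asymp1/\ell$ in the second. So the inverse has norm $O(\ell)$.

For the anchor of $\sigma$, we have $t_{ij}=n_\sigma$, and this cancels the leading term of \eqref{pull}. What remains is $(\mathcal Jz)_i\triangleq(n_\sigma\otimes n_\sigma-\mathsf K_{ij})z_i$. The eigenvalues of this matrix are $2+O(1/\ell)$ and $-5/\ell$.
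\end{proof}

\subsection{The work of the forces on the network}
For a displacement $W$, we define
\begin{equation}\label{def:Phi}
\Phi(W)\triangleq\sum_i\int_{H_i}\nabla v\cdot R_{\sigma(i)},\qquad\Psi(W)\triangleq\Phi(W)+\sum_\ee(T_\ee-\tau m_\ee)\,\ee(W).
\end{equation}
The next estimate is the one that makes the construction uniform in $L$.

\begin{prop}\label{prop:work}
For all $(T,P,z,w)\in\mathcal B\times\mathcal K$ and $W\in\mathcal X$,
$$\Big|\Psi(W)+\sum_i\int_{H_i}\nabla w\cdot R_{\sigma(i)}\Big|\leqslant C\tau\ell^{-\frac13}\|W\|.$$
\end{prop}
\begin{proof}
We compute the contributions of $V_H$ and $V$ to $\Phi$.
\step{Interactions between holes} The vector $\nabla G(x-x')$ is odd in $x-x'$ and parallel to it. In particular, it is orthogonal to $R(x)-R(x')$ for every rigid field $R$. This gives the exact identity
$$\sum_i\int_{H_i}\nabla V_H\cdot R_{\sigma(i)}=\sum_{\{i,j\}}\int_{H_i}\int_{H_j}\nabla G(x-x')\cdot\big(R_{\sigma(i)}-R_{\sigma(j)}\big)(x')\,dx'\,dx,$$
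where the sum is over unordered pairs of distinct holes. Pairs with $\sigma(i)=\sigma(j)$ do not contribute.

For $i\not\sim j$, we use \eqref{far}, the inequality $d_{ij}\geqslant c\big(\ell+|x_{\sigma(i)}-x_{\sigma(j)}|\big)$ and \eqref{rigid1}. Each vertex carries a bounded number of holes, so these pairs contribute at most
$$C\tau\sum_{k\geqslant1}k^6e^{-ck\ell}\,\|W\|\leqslant C\tau e^{-c\ell}\|W\|.$$

There remains exactly one pair for each edge $\ee=[x_\sigma,x_{\sigma'}]$. If the links of $\ee$ are assigned to $\sigma$, it consists of the last link $i$ and the hub $j$ at $x_{\sigma'}$. On $H_i\times H_j$, we have $A_iA_j\nabla G(x-x')=T_\ee\big(t_\ee+O(\ell^{-2})\big)$. Moreover, $t_\ee\cdot(R_\sigma-R_{\sigma'})(x_{\sigma'})=-\ee(W)$. So this pair contributes $-T_\ee\,\ee(W)+O(\tau\ell^{-2})|R_\sigma-R_{\sigma'}|_\sigma$. Using \eqref{rigid1} again,
$$\sum_i\int_{H_i}\nabla V_H\cdot R_{\sigma(i)}=-\sum_\ee T_\ee\,\ee(W)+O(\tau\ell^{-2})\|W\|.$$
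\step{Interaction with the exterior} By Lemma \ref{lem:inter}-$(i)$ and \eqref{deep}, a hub or a link contributes $O(\tau e^{-cy_i})|R_{\sigma(i)}|_{\sigma(i)}$. By \eqref{rigid2}, the sum of these terms is $O(\tau e^{-c\ell})\|W\|$. For the anchor $i$ of $\sigma$, the vector $x_i^0-x_\sigma$ is parallel to $n_\sigma$, so that $n_\sigma\cdot R_\sigma(x_i^0)=n_\sigma\cdot W_\sigma$. Then \eqref{pull} and \eqref{rigid2} give
$$\sum_i\int_{H_i}\nabla V\cdot R_{\sigma(i)}=-\sum_{\sigma\in\mathsf V_\partial}P_\sigma\,n_\sigma\cdot W_\sigma+O(\tau\ell^{-2})\|W\|.$$
\step{Conclusion} Adding the two formulas and using \eqref{prestress}, we see that the quantity to be estimated is
$$\sum_{\sigma\in\mathsf V_\partial}\big((\tau-P_\sigma)n_\sigma+o(1)\big)\cdot W_\sigma+O(\tau\ell^{-2})\|W\|.$$
The result follows from \eqref{box} and \eqref{rigid2}.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}
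We first derive the equation that $w$ must satisfy. We then solve all the remaining equations at once.

\subsection{The ageostrophic correction}
Let $(T,P,z,w)\in\mathcal B\times\mathcal K$ and $B_i\triangleq B(x_i,2\rho_i)$. We define
\begin{equation}\label{def:Theta}
\Theta\triangleq(\phi-c_0)_++\sum_i\one_{B_i}(c_i-\phi)_+,\qquad q\triangleq\one_{\{\phi>c_0\}}-\sum_i\one_{B_i\cap\{\phi<c_i\}}.
\end{equation}
By Proposition \ref{prop:shape}-$(ii)$, the function $\Theta$ is Lipschitz, and
\begin{equation}\label{Theta}
\nabla\Theta=q\nabla\phi,\qquad0\leqslant q\leqslant1,\qquad|\Theta|\leqslant C|\phi|.
\end{equation}
The same proposition shows that $q=\one_D$ almost everywhere if all the multipliers $\mu_\sigma$ and $b_i$ vanish.

By \eqref{G:weight}, we have $\|\phi\|_{2,*}\leqslant C$. So for small $|\kappa|$, we can define $h$ as the root close to $1$ of the Bernoulli relation below, and then $U$:
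\begin{equation}\label{Bernoulli}
h+\frac{\kappa^2|\nabla\phi|^2}{2h^2}=1-\kappa\phi-\kappa^2\Theta,\qquad U\triangleq-\frac{\kappa\nabla^\perp\phi}{h}.
\end{equation}
We also set
\begin{align*}
N&\triangleq\dv\Big(\big(h^{-1}-1\big)\nabla\phi\Big)-\kappa\Big(\Theta+\frac{|\nabla\phi|^2}{2h^2}\Big)+(h-1)q,\\
S[\phi]&\triangleq\nabla^\perp\phi\otimes\nabla^\perp\phi+\tfrac12\big(\phi^2-|\nabla\phi|^2\big)\mathrm{Id}.
\end{align*}
A direct computation gives $\dv S[\phi]=(\phi-\Delta\phi)\nabla\phi$. For $\kappa=0$, we have $h=1$ and $N=0$.

\begin{lem}\label{lem:SW}
The function $N$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\|G*N\|_{2,*}\leqslant C|\kappa|\leqslant\varpi/2$, and the map $(T,P,z,w)\mapsto G*N$ is continuous from $\mathcal B\times\mathcal K$ to $\mathcal K$.
\item $N\nabla\phi=\dv M$ for a symmetric matrix field $M$ with $|M|\leqslant C|\kappa|\big(|\phi|+|\nabla\phi|\big)$.
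\item Assume that $\phi-\Delta\phi=q+N$. If $\kappa\neq0$, then $(h,U)$ is a stationary solution of \eqref{RSW} with potential vorticity $1+\kappa q$. If $\kappa=0$, then $q$ is a stationary solution of \eqref{QGSW}.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ From \eqref{Theta} and \eqref{Bernoulli}, we get $|h-1|\leqslant C|\kappa|(|\phi|+|\nabla\phi|)$ and $|\nabla h|\leqslant C|\kappa|(|\nabla\phi|+|\nabla^2\phi|)$. Hence $\|N\|_{0,*}\leqslant C|\kappa|$, and we apply \eqref{G:weight}.

Along a convergent sequence of parameters, $\phi$ converges in $C^1$, while $\Theta$ and $h$ converge uniformly. The function $q$ converges almost everywhere, because $\nabla\phi\neq0$ on the level sets in \eqref{def:Theta}. So $N$ and $G*N$ converge as tempered distributions. As $\mathcal K$ is compact, $G*N$ converges in $C_b^1$.

$(ii)$ and $(iii)$ If $\kappa=0$, we take $M=0$. Under the assumption of $(iii)$, we have $\psi=-\phi$ and $\dv(q\nabla^\perp\phi)=\dv\nabla^\perp\Theta=0$.

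Now let $\kappa\neq0$ and $\mathcal E\triangleq\phi-\Delta\phi-q-N$. By \eqref{Bernoulli},
$$\kappa\mathcal E=-\kappa\dv\big(h^{-1}\nabla\phi\big)+1-h-\kappa hq=1+\curl U-h(1+\kappa q).$$
We also have $\dv(hU)=0$, $hU^\perp=\kappa\nabla\phi$ and $\nabla\big(h+\frac12|U|^2\big)=-\kappa(1+\kappa q)\nabla\phi$. Therefore,
$$h\big(U\cdot\nabla U+U^\perp+\nabla h\big)=(1+\curl U)\,hU^\perp+h\nabla\big(h+\tfrac12|U|^2\big)=\kappa^2\mathcal E\nabla\phi.$$
These computations are justified since $h,U\in W^{1,4}_{\rm loc}$. They prove $(iii)$.

The left-hand side of the last identity is the divergence of $hU\otimes U+\big(\frac12(h^2-1)+\kappa\phi\big)\mathrm{Id}$. By \eqref{Bernoulli}, this tensor equals $\kappa^2\big(S[\phi]-\Theta\,\mathrm{Id}-M\big)$, where
\begin{equation}\label{def:M}
M\triangleq\big(1-h^{-1}\big)\nabla^\perp\phi\otimes\nabla^\perp\phi+\frac12\Big(\phi^2-\frac{(h-1)^2}{\kappa^2}-\big(1-h^{-2}\big)|\nabla\phi|^2\Big)\mathrm{Id}.
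\end{equation}
Hence $\dv M=(\phi-\Delta\phi-q-\mathcal E)\nabla\phi=N\nabla\phi$. The bound on $M$ follows from \eqref{Bernoulli}.
\end{proof}

\subsection{The fixed point}
\begin{prop}\label{prop:fixed}
There exists $(T,P,z,w)\in\mathcal B\times\mathcal K$ such that $w=G*N$ and all the multipliers $\mu_\sigma$ and $b_i$ vanish.
\end{prop}
\begin{proof}
Let $\beta\triangleq\tau\ell^{-\frac14}$, and let $\|\Psi\|$ be the norm of the linear form \eqref{def:Phi} on $(\mathcal X,\|\cdot\|)$.
\step{A set-valued map} To $(T,P,z,w)$ we associate the set of all $(T',P',z',w')$ such that
$$P'_\sigma=P_\sigma-\mu_\sigma,\qquad z'=z-\mathcal J^{-1}(F_i/T_i)_i,\qquad w'=G*N,\qquad|T'_\ee-\tau m_\ee|\leqslant\beta,$$
and
\begin{equation}\label{newT}
\forall\,W\in\mathcal X,\quad\sum_\ee(T'_\ee-\tau m_\ee)\,\ee(W)=\frac{\Psi(W)}{\max(1,\|\Psi\|/\beta)}.
\end{equation}
The map $W\mapsto(\ee(W))_\ee$ embeds $\mathcal X$ isometrically in $\ell^1$, and the right-hand side of \eqref{newT} is a linear form of norm at most $\beta$. By the Hahn--Banach theorem, our set is nonempty. It is convex, and the graph of the map is closed because all the data are continuous. By Proposition \ref{prop:shape}-$(i)$ and Lemmas \ref{lem:links} and \ref{lem:SW}, we have
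$$|P'_\sigma-\tau|\leqslant C\tau\ell^{-\frac12},\qquad|z_i'|\leqslant C\ell^{-3},\qquad w'\in\mathcal K.$$
So the values are contained in $\mathcal B\times\mathcal K$, and Theorem \ref{thm:kakutani} provides a fixed point.

At this point, $w=G*N$ and all the $\mu_\sigma$ vanish. Moreover $F_i=0$, and hence $b_i=0$, for all links and anchors. It remains to treat the hubs. Since $\phi-\Delta\phi=\one_D+N$, Lemma \ref{lem:SW}-$(ii)$ gives
\begin{equation}\label{stress}
\one_D\nabla\phi=\dv\big(S[\phi]-M\big).
\end{equation}
\step{The truncation in \eqref{newT} is inactive} We also have $\one_D\nabla(\phi-w)=\dv S[\phi-w]$. Subtracting,
\begin{equation}\label{stress2}
\one_D\nabla w=\dv M',\qquad M'\triangleq S[\phi]-S[\phi-w]-M,\qquad\|M'\|_\infty\leqslant C\varpi.
\end{equation}
Let $W\in\mathcal X$. Let $\widehat W\triangleq\vartheta(y/\ell)\widetilde W$, where $\vartheta$ is smooth, vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. This field has compact support in $O$ and equals $R_{\sigma(i)}$ on $H_i$. By \eqref{rigid1} and \eqref{rigid2}, we have $\int|\nabla^s\widehat W|\leqslant C\ell\|W\|$. As $M'$ is symmetric,
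$$\sum_i\int_{H_i}\nabla w\cdot R_{\sigma(i)}=\int_O\nabla w\cdot\widehat W-\int_D\nabla w\cdot\widehat W=\int_O\big(M'-w\,\mathrm{Id}\big):\nabla^s\widehat W=o(1)\|W\|.$$
Proposition \ref{prop:work} now gives $\|\Psi\|\leqslant C\tau\ell^{-\frac13}<\beta$. Thus \eqref{newT}, with $T'=T$, says that $\Phi=0$ on $\mathcal X$.
\step{Rigid displacements} Let $R$ be a rigid field. The tensor in \eqref{stress} is symmetric and decays exponentially, so $\int_D\nabla\phi\cdot R=0$. As $\phi$ is constant on $\partial O$, we also have $\int_O\nabla\phi\cdot R=0$. Hence
\begin{equation}\label{PhiR}
\Phi(R)=-\sum_i\int_{H_i}\nabla\phi\cdot R=\int_D\nabla\phi\cdot R=0.
\end{equation}
Therefore $\Phi$ vanishes on all displacements.
\step{The hubs} Suppose that $b\triangleq\max_i|b_i|>0$. The maximum is attained at a hub $i$. Let $W^*$ be the displacement equal to $b_i/b$ at this vertex and to $0$ elsewhere. The rotations $\omega_\sigma$ of $W^*$ are $O(1/\ell)$, and only a bounded number of them are nonzero. All hubs have the same radius $\rho$, so Proposition \ref{prop:shape}-$(iv)$ gives
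\begin{equation}\label{hubtest}
\Phi(W^*)\geqslant\rho\,b-C\rho^2b\geqslant\tfrac12\rho\,b.
\end{equation}
This contradicts $\Phi=0$, and the proposition is proved.
\end{proof}

\subsection{Patches}
\begin{proof}[Proof of Theorems \ref{thm:QG}-$(i)$ and \ref{thm:SW}-$(i)$]
Take the parameters given by Proposition \ref{prop:fixed}. Then $q=\one_D$ and $\phi-\Delta\phi=q+N$, so Lemma \ref{lem:SW}-$(iii)$ provides a stationary solution. It decays exponentially because $\|\phi\|_{2,*}\leqslant C$.
\step{Regularity} We know that $\phi\in W^{2,4}_{\rm loc}\subset C^{1,\frac12}_{\rm loc}$. Away from $\partial D$, the function $\Theta$ is locally an affine function of $\phi$. There $\phi$ solves a uniformly elliptic quasilinear equation with smooth coefficients. By Schauder theory it is smooth, with uniform bounds at infinity.

Near a point of $\partial D$, we use a partial hodograph transform, as in \cite{KN77}. Choose coordinates in which $\nabla\phi$ points upward at this point, and write the level set $\{\phi=t\}$ as $\{(s,Z(s,t))\}$, with $Z\in C^{1,\frac12}$ and $Z_t>0$. The tensor $\Sigma\triangleq S[\phi]-\Theta\,\mathrm{Id}-M$ is divergence-free by \eqref{stress}. Its second row gives
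$$\partial_s\big(Z_t\Sigma_{21}\big)+\partial_t\big(\Sigma_{22}-Z_s\Sigma_{21}\big)=0.$$
Locally, $\Theta$ is a Lipschitz function of $\phi$. So this equation has the form $\dv\mathbf a(t,\nabla Z)=0$, where $\mathbf a$ is smooth in $\nabla Z$ and, together with its derivatives in $\nabla Z$, Lipschitz in $t$. For $\kappa=0$,
$$\mathbf a=\Big(\frac{Z_s}{Z_t},\ -\frac{1+Z_s^2}{2Z_t^2}+\frac{t^2}2-\Theta(t)\Big).$$
Its Jacobian matrix with respect to $\nabla Z$ is symmetric, with positive trace and determinant $Z_t^{-4}$. The equation is therefore elliptic. By \eqref{def:M}, it remains so when $|\kappa|$ is small in terms of $\ell$, since the bounds for $|\nabla\phi|$ on $\partial D$ depend only on $\ell$.

Difference quotients in $s$ solve linear equations in divergence form with $C^{\frac12}$ coefficients. By Schauder estimates and induction, $\partial_s^kZ\in C^{1,\frac12}$ for all $k$. Hence $\partial D$ is smooth. The equation then shows that $Z_{tt}$ is bounded. So $\nabla\phi$, $h$ and $U$ are Lipschitz.
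\step{Scaling} There are at most $CL^2/\ell^2$ holes, each of diameter at most $C\varepsilon$. Moreover, $|\eta|\leqslant\varepsilon$ and $|\eta'|\leqslant C\varepsilon^{\frac12}$. We fix $\ell$, in terms of $\U$ and $\delta$, so large that all the previous results hold and that $L^{-1}D$ is a $(\delta,L)$-perforation of $\U$. This choice determines $\lambda_0$ and $\kappa_0$ such that the construction works for all $L\geqslant\lambda_0$ and $|\kappa|\leqslant\kappa_0$.

Take $L=\lambda$. For $\kappa=0$, the function $q(\lambda\,\cdot)$ solves \eqref{QGSW} with parameter $\lambda$. For $\kappa\neq0$, the pair $\big(\bar h\,h(\lambda\,\cdot),\sqrt{g\bar h}\,U(\lambda\,\cdot)\big)$ solves \eqref{RSW} with the original constants, and its potential vorticity is $(f/\bar h)\big(1+\kappa q(\lambda\,\cdot)\big)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Consider the closed squares of a grid of size $1/j$ that meet $K$. The union of their boundaries is connected. Take a very thin open neighborhood of this union, and add in each square $Q$ a rectangle of area $\int_Q\varrho$ based on one side of $Q$. Approximate the resulting connected open set from inside by a smooth connected domain. This yields domains $\U_j$ such that $\overline{\U_j}\to K$ and $\one_{\U_j}\rightharpoonup\varrho$.

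Choose $j(k)\to\infty$ so slowly that, for large $k$, we have $\lambda_k\geqslant\lambda_0\big(\U_{j(k)},1/j(k)\big)$ and $\lambda_k$ exceeds the perimeter of $\U_{j(k)}$. Theorem \ref{thm:QG}-$(i)$ then gives the patches $D_k$. For the finitely many remaining indices, we take discs.
\end{proof}

\subsection{Smooth solutions}
\begin{proof}[Proof of Theorems \ref{thm:QG}-$(ii)$ and \ref{thm:SW}-$(ii)$]
We keep $\ell$, $L$ and $\kappa$ as above and introduce a last small parameter $\iota>0$. In this proof, the constants $C'$ may depend on $\ell$ and $L$, but not on $\iota$.
\step{Smoothing} Let $p_\iota$ be a smooth convex function such that $p_\iota(t)=t_+$ for $|t|\geqslant\iota$. We replace \eqref{def:Theta} by
$$\Theta\triangleq p_\iota(\phi-c_0)+\sum_i\one_{B_i}\,p_\iota(c_i-\phi),\qquad q\triangleq p_\iota'(\phi-c_0)-\sum_i\one_{B_i}\,p_\iota'(c_i-\phi).$$
For small $\iota$, the properties \eqref{Theta} still hold, and so does Lemma \ref{lem:SW}, with the same constants.

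We need a second smoothing, adapted to $D$ even when the multipliers do not vanish. In the collar $\{|y|<1\}$, set $\widetilde\phi\triangleq\phi+\sum\mu_\sigma\chi_\sigma(s)$ and $\widetilde q\triangleq p_\iota'(\widetilde\phi-c_0)$. In the annulus $\{\frac12\rho_i<|x-x_i|<2\rho_i\}$, set $\widetilde\phi\triangleq\phi+b_i\cdot\rr$ and $\widetilde q\triangleq1-p_\iota'(c_i-\widetilde\phi)$. Elsewhere, set $\widetilde q\triangleq\one_D$.

By \eqref{mult} and Proposition \ref{prop:shape}-$(ii)$, the boundary curves are level sets of $\widetilde\phi$, and $\widetilde\phi$ is strictly increasing in the transverse direction. So, in each component of the collar and in each annulus, $\widetilde q-\one_D$ is a function of $\widetilde\phi$. It is supported within distance $C'\iota$ of $\partial D$, uniformly on $\mathcal B\times\mathcal K$.
\step{Fixed point} We repeat the proof of Proposition \ref{prop:fixed} with $w'=G*(N+\widetilde q-\one_D)$. This function depends continuously on the parameters, and it belongs to $\mathcal K$ for small $\iota$. At a fixed point, $\phi-\Delta\phi=\widetilde q+N$. Thus \eqref{stress} holds with $\widetilde q$ in place of $\one_D$, and \eqref{stress2} acquires the additional term $(\one_D-\widetilde q)\nabla\phi$. This term adds at most $C'\iota$ to $\|\Psi\|$, since $\mathcal X$ has finite dimension. For small $\iota$, we get again $\Phi=0$ on $\mathcal X$.

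For a rigid field $R$, the identity \eqref{PhiR} becomes
$$\Phi(R)=\int(\one_D-\widetilde q)\,\nabla\phi\cdot R=\int(\one_D-\widetilde q)\,\nabla(\phi-\widetilde\phi)\cdot R.$$
Indeed, $(\one_D-\widetilde q)\nabla\widetilde\phi$ is the gradient of a function which is locally constant near the boundaries of the collar and of the annuli, and $R$ has no flux through closed curves. Since the $\mu_\sigma$ vanish, we deduce that $|\Phi(R)|\leqslant C'\iota\,b\sup_{\U_L}|R|$, where $b=\max_i|b_i|$. We split $W^*$ into a rigid displacement and an element of $\mathcal X$. Then \eqref{hubtest} gives $b\leqslant C'\iota\,b$, so that $b=0$ for small $\iota$.
\step{Conclusion} All the multipliers vanish, so $\widetilde q=q$ and Lemma \ref{lem:SW}-$(iii)$ applies. Near every point, $q$ and $\Theta$ are now smooth functions of $\phi$. By elliptic regularity, $\phi$ is smooth, and so are $q$, $h$, $U$ and $\partial D$. Finally, $q=\one_D$ at distance more than $C'\iota$ from $\partial D$. We take $\iota$ small in terms of $\epsilon$ and rescale as before.
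\end{proof}

\appendix
\section{Formulas on the Green kernel}
The function $G=\frac1{2\pi}K_0(|\cdot|)$ is the fundamental solution of $1-\Delta$ in $\R^2$. It is positive and has integral $1$. The expansions of modified Bessel functions used below are in \cite[Ch. 9]{AS64}.\\

\noindent\textbf{Small arguments :} For $|x|\leqslant\frac12$,
\begin{equation}\label{G:near}
G(x)=-\frac1{2\pi}\log|x|+\textnormal{const}+G_1(x),\qquad|G_1(x)|+|x||\nabla G_1(x)|\leqslant C|x|^2\big|\log|x|\big|.
\end{equation}
\textbf{Large arguments :} For $d=|x|\geqslant1$ and $0\leqslant k\leqslant3$,
\begin{equation}\label{G:far}
G(x)\asymp\Upsilon(d)\asymp d^{-\frac12}e^{-d},\qquad\frac{\Upsilon'(d)}{\Upsilon(d)}=-1+O\Big(\frac1d\Big),\qquad|\nabla^kG(x)|\leqslant C\Upsilon(d).
\end{equation}
\textbf{Integrals along lines :} For $k\in\R$ and $y>0$,
\begin{equation}\label{G:line}
\int_\R G(s,y)e^{-\mathrm iks}\,ds=\frac{e^{-y\langle k\rangle}}{2\langle k\rangle},\qquad\int_\R|s|\,G(s,y)\,ds=2y\Upsilon(y).
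\end{equation}
The first identity is obtained by taking the Fourier transform in $s$ of the equation for $G$, and it remains valid at $y=0$. The second one follows from $(tK_1(t))'=-tK_0(t)$.\\

\noindent\textbf{Weighted estimate :} With a constant independent of $L$,
\begin{equation}\label{G:weight}
\|G*F\|_{2,*}\leqslant C\|F\|_{0,*}.
\end{equation}
To estimate $G*F$ on $B(x,1)$, split $F$ into its parts inside and outside $B(x,3)$. For the first part, the convolution with $G$ is bounded from $L^4$ to $W^{2,4}$. For the second part, use \eqref{G:far} and the fact that the logarithm of the weight is $\frac12$-Lipschitz.

\section{Two classical results}
\subsection{Traces of fields of bounded deformation}
The following statement combines the trace theorem and the Korn--Poincar\'e inequality in $L^1$; see \cite{TS80}, \cite[Ch. II]{T85} and \cite{B15}.
\begin{theo}\label{thm:trace}
Let $\U\subset\R^2$ be bounded, connected and smooth. There exists $C>0$ such that, for every $Z\in C^1(\overline\U;\R^2)$, there is a rigid field $R$ with
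$$\int_{\partial\U}|Z-R|\leqslant C\int_\U|\nabla^sZ|.$$
\end{theo}
The orthogonal projection of $L^2(\partial\U)$ onto the rigid fields is bounded on $L^1(\partial\U)$. So, after increasing $C$, one may take $R=0$ when $Z$ is orthogonal to the rigid fields on $\partial\U$. Both sides scale in the same way, so the same constant works for every $\U_L$.

\subsection{Fixed points of set-valued maps}
We use the extension of Kakutani's theorem due to Bohnenblust \& Karlin \cite{BK50}.
\begin{theo}\label{thm:kakutani}
Let $\mathcal C$ be a nonempty compact convex subset of a Banach space. Let $\mathcal T$ assign to each point of $\mathcal C$ a nonempty convex subset of $\mathcal C$, and assume that the graph of $\mathcal T$ is closed. Then there exists $x\in\mathcal C$ such that $x\in\mathcal T(x)$.
\end{theo}

\end{document}
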